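# A short proof of monotonicity of total curvature in Cartan–Hadamard manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghomi and Stavroulakis proved that a convex hypersurface $\Gamma$ in a Cartan–Hadamard manifold has at least the total Gauss–Kronecker curvature of any convex hypersurface nested inside it, provided that the ambient curvature is constant near $\Gamma$. They also showed that constancy on $\Gamma$ suffices in dimension three, or when $\Gamma$ is $C^{1,1}$. We give one short argument for all three cases. It shows that constancy on $\Gamma$ suffices in every dimension, with no regularity assumption.

## 1. Introduction

Let $M^n$, $n\ge2$, be a Cartan–Hadamard manifold, that is, a complete simply connected Riemannian manifold with sectional curvature $K\le0$. A *convex hypersurface* is the boundary $\Gamma=\partial\Omega$ of a compact convex set $\Omega$ with interior points. A convex hypersurface $\gamma=\partial D$ is *nested* inside $\Gamma$ if $D\subset\operatorname{int}\Omega$.

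The *total curvature* $\mathcal G$ of a $C^{1,1}$ convex hypersurface is the integral of the product of its principal curvatures. For a general convex hypersurface, let $d_\Omega$ be the distance from $\Omega$. The parallel hypersurfaces $\Gamma_t=\{d_\Omega=t\}$, $t>0$, are $C^{1,1}$, and the standard definition is
$$\mathcal G(\Gamma)=\lim_{t\searrow0}\mathcal G(\Gamma_t).$$
Remark 1 recalls why this limit exists.

### Previous results

Borbély [Bo] proved that $\mathcal G(\Gamma)\ge\mathcal G(\gamma)$ for nested convex hypersurfaces in hyperbolic space. The inequality holds in every $M$ when the two hypersurfaces are parallel, as observed by Schroeder and Strake (see [GSp, §5]). It fails in general, by examples of Dekster [De]. Ghomi and Stavroulakis [GSt, Theorem 1.1] proved it under any one of the following hypotheses:

1. $K$ is constant on a neighborhood of $\Gamma$.
2. $K$ is constant on $\Gamma$, and $n=3$.
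3. $K$ is constant on $\Gamma$, and $\Gamma$ is $C^{1,1}$.

Here "constant on $\Gamma$" refers to all $2$-planes in $T_pM$, for all $p\in\Gamma$.

To my knowledge, theirs is the only previous proof. It applies the comparison formula of Ghomi and Spruck [GSp, G1] to the level sets of $\lambda d_D+d_\Omega^2$. For this it establishes that $d_\Omega^2$ is $C^{1,1}$ across $\Gamma$. It then takes a double limit, using the theorem that $\mathcal G$ is continuous in Hausdorff distance [G2]. Cases 2 and 3 need a decay rate for the mixed curvature terms and separate pointwise estimates. In case 3 these include the analysis of an unbounded principal curvature.

### What is new

**Theorem.** *Let $\Gamma$ and $\gamma$ be convex hypersurfaces in a Cartan–Hadamard manifold $M^n$, with $\gamma$ nested inside $\Gamma$. Suppose that, for each $p\in\Gamma$, all $2$-planes in $T_pM$ have the same sectional curvature. Then*
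$$\mathcal G(\Gamma)\ge\mathcal G(\gamma).$$

This contains cases 1–3, and removes the restrictions on dimension and regularity in cases 2 and 3. Letting $\gamma$ be a shrinking geodesic sphere gives $\mathcal G(\Gamma)\ge|\mathbf S^{n-1}|$ under the same hypothesis.

The proof deforms the normal field of $\gamma$ into that of $\Gamma$ inside $TM$, in two moves. First we slide the normals of $\gamma$ along their geodesics until they reach $\Gamma$. Then we turn them into the normals of $\Gamma$, *keeping their base points fixed*. The first move does not decrease total curvature, because $K\le0$. The second involves the curvature of $M$ only at points of $\Gamma$, and its contribution is a nonnegative combination of principal minors of a positive semidefinite matrix.

There is one case and one limit. We use neither the comparison formula, nor Hausdorff continuity, nor any lemma of [GSt]. The one differential identity we need is proved in §2.

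The form $\Phi$ below is due to Chern [Ch] and was applied to this problem in [Bo, G1]. Step 1 of the proof is the known computation for parallel hypersurfaces. The use of the fields $\nabla d_D$ and $\nabla d_\Omega$, and of the sign of their inner product, follows [GSt]. There the turning takes place across a thin shell in $M$, and our second move can be viewed as that shell collapsed to zero thickness. The parametrization in Step 3 is a standard device in the theory of curvature measures; compare [Zä].

## 2. Preliminaries

We use two pieces of standard background.

**(A) Distance functions.** If $C\subset M$ is nonempty, compact and convex, then $d_C$ is convex. On $M\setminus C$ its gradient is a locally Lipschitz unit vector field, whose integral curves are geodesic rays issuing from $C$. See [BH, II.2.4–2.5] and [GSp, §§2–3, in particular Proposition 2.7]. These facts already underlie the definition of $\mathcal G$.

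**(B) Lipschitz calculus.** We use Rademacher's theorem, the coarea and change of variables formulas, and Stokes' theorem
$$\int_{\partial P}f^*\omega=\int_P f^*d\omega.$$
Here $P$ is a compact oriented $C^1$ manifold with boundary, $f$ is a Lipschitz map, and $\omega$ is a smooth form [Fe, Chapter 3 and §4.1].

Orient $M$ and write $\det$ for its volume form. Convex hypersurfaces are oriented with the outward normal first. Our convention is $R(a,b)=\nabla_a\nabla_b-\nabla_b\nabla_a-\nabla_{[a,b]}$, so that $K(a,b)=\langle R(a,b)b,a\rangle$ for orthonormal $a,b$.

A tangent vector $w_i$ to $TM$ at $v\in T_pM$ is the velocity of a vector field along a curve through $p$. Let $x_i\in T_pM$ denote the velocity of the curve, and $v_i\in T_pM$ the covariant derivative of the field. On the set $TM\setminus0$ of nonzero vectors, define the smooth $(n-1)$-form
$$\Phi(w_1,\dots,w_{n-1})=|v|^{-n}\det(v,v_1,\dots,v_{n-1}).$$
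If $\Sigma$ is a $C^{1,1}$ convex hypersurface with outward unit normal $\nu$, then evaluation on principal directions gives
$$\mathcal G(\Sigma)=\int_\Sigma\nu^*\Phi.\tag{1}$$

For a $2$-form $F$ on $M$ with values in $\operatorname{End}(TM)$, such as $R$, put
$$\Psi_F(w_0,\dots,w_{n-1})=|v|^{-n}\sum_{0\le i<j\le n-1}(-1)^i\det\big(v,v_0,\dots,\widehat{v_i},\dots,F(x_i,x_j)v,\dots,v_{n-1}\big),\tag{2}$$
where $v_i$ is omitted and $F(x_i,x_j)v$ replaces $v_j$. This is an $n$-form on $TM\setminus0$, linear in $F$. Indeed, moving $F(x_i,x_j)v$ to the second slot changes the sign to $(-1)^{i+j-1}$, which gives the usual formula for the wedge product of a $2$-form and an $(n-2)$-form.

**Lemma.** $d\Phi=\Psi_R$.

*Proof.* Let $w_i$ be the coordinate velocities of a smooth $n$-parameter family of nonzero vectors $v$. Then
$$d\Phi(w_0,\dots,w_{n-1})=\sum_i(-1)^i\,\partial_i\det\big(|v|^{-n}v,v_0,\dots,\widehat{v_i},\dots,v_{n-1}\big).$$
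Since $\det$ is parallel, we may differentiate one entry at a time.

The first entry has derivative $Lv_i$, where $L=|v|^{-n}\big(I-n|v|^{-2}\,v\otimes v\big)$ has trace zero. Its total contribution is
$$\sum_i\det(v_0,\dots,Lv_i,\dots,v_{n-1})=(\operatorname{tr}L)\det(v_0,\dots,v_{n-1})=0.$$

The remaining terms come in pairs. For $i<j$, one contains $\nabla_iv_j$ with sign $(-1)^i$, and the other contains $\nabla_jv_i$ with sign $(-1)^j$. Moving $\nabla_jv_i$ past the $j-i-1$ entries between the two positions changes its sign to $-(-1)^i$. Since $\nabla_iv_j-\nabla_jv_i=R(x_i,x_j)v$, we obtain (2) with $F=R$. $\square$

## 3. Proof of the theorem

Let $k=\mathrm{Scal}/(n(n-1))\le0$ be the average sectional curvature at each point of $M$, and set
$$R_k(a,b)v=k\big(\langle b,v\rangle a-\langle a,v\rangle b\big).$$
Sectional curvatures determine the curvature tensor, so the hypothesis says that $R=R_k$ on $\Gamma$.

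Put $X=\nabla d_D$ and $N=\nabla d_\Omega$. These are the outward unit normals of $\gamma_t$ and $\Gamma_t$, respectively. Outside $\Omega$ we have $\langle X,N\rangle\ge0$. Indeed, along an integral ray of $X$, the function $d_\Omega$ is convex, nonnegative and initially zero, hence nondecreasing.

Choose $t\in(0,1)$ such that $X$ and $N$, as fields on $M\setminus\Omega$, are differentiable at almost every point of $\Gamma_t$. Almost every $t$ has this property, by Rademacher's theorem and the coarea formula. Let $A=\{d_\Omega\le t\le d_D\}$ be the region between $\gamma_t$ and $\Gamma_t$. On the cylinder $B=[0,1]\times\Gamma_t$, define
$$V(s,p)=(1-s)X(p)+sN(p)\in T_pM.$$
Since $\langle X,N\rangle\ge0$, we have $\tfrac12\le|V|^2\le1$.

Apply Stokes' theorem to $\Phi$ and the Lipschitz maps $X\colon A\to TM\setminus0$ and $V\colon B\to TM\setminus0$, and add the results. The two boundary terms $\int_{\Gamma_t}X^*\Phi$ cancel. By (1) and the lemma,
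$$\mathcal G(\Gamma_t)-\mathcal G(\gamma_t)=\int_AX^*\Psi_R+\int_BV^*\Psi_{R_k}+\int_BV^*\Psi_{R-R_k}.\tag{3}$$
It suffices to show that the first two integrals are nonnegative and that the third tends to zero with $t$.

**Step 1: sliding.** At almost every point of $A$, the Hessian $\nabla X=\nabla^2d_D$ is symmetric and positive semidefinite. It annihilates $X$, because $|X|=1$. Take a positively oriented orthonormal eigenbasis $e_0=X,e_1,\dots,e_{n-1}$, with eigenvalues $0,\kappa_1,\dots,\kappa_{n-1}$.

In (2) we then have $x_i=e_i$, $v_0=0$, and $v_j=\kappa_je_j$ for $j\ge1$. Only the terms with $i=0$ survive, so
$$X^*\Psi_R(e_0,\dots,e_{n-1})=-\sum_{j\ge1}K(X,e_j)\prod_{l\ge1,\ l\ne j}\kappa_l\ \ge\ 0.\tag{4}$$

**Step 2: turning.** At almost every $(s,p)\in B$, the operator
$$Q=(1-s)\nabla^2d_D+s\nabla^2d_\Omega$$
on $T_pM$ is defined, symmetric and positive semidefinite. Choose a positively oriented orthonormal basis $N,e_1,\dots,e_{n-1}$ of $T_pM$ such that $X=aN+be_1$ for some real $a,b$. We evaluate $V^*\Psi_{R_k}$ on the positively oriented basis $\partial_s,e_1,\dots,e_{n-1}$ of $T_{(s,p)}B$. In (2),
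$$x_0=0,\qquad v_0=N-X,\qquad x_j=e_j,\qquad v_j=Qe_j\quad(j\ge1).$$

Since $x_0=0$ and $V$ is orthogonal to $e_2,\dots,e_{n-1}$, the vector $R_k(x_i,x_j)V$, $i<j$, vanishes unless $i=1$. For $j\ge2$ we have
$$R_k(e_1,e_j)V=-k(1-s)b\,e_j.$$
The first two entries of each surviving determinant are $V$ and $N-X$, and
$$V\wedge(N-X)=X\wedge N=-b\,N\wedge e_1.$$
Including the sign $(-1)^i=-1$, we obtain
$$V^*\Psi_{R_k}(\partial_s,e_1,\dots,e_{n-1})=\frac{-k(1-s)b^2}{|V|^n}\sum_{j=2}^{n-1}\det(N,e_1,Qe_2,\dots,e_j,\dots,Qe_{n-1}),\tag{5}$$
where $e_j$ replaces $Qe_j$.

The $j$th determinant is the principal minor of $Q$ with index set $\{2,\dots,n-1\}\setminus\{j\}$, so it is nonnegative. (For $n=3$ it equals $1$, and for $n=2$ the sum is empty.) Since $k\le0$, the expression (5) is nonnegative.

**Step 3: the remainder.** We parametrize all the cylinders $B$ by the fixed cylinder $[0,1]\times\Gamma_1$. By (A), the map
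$$P_t\colon\Gamma_1\to\Gamma_t,\qquad P_t(p)=\exp_p\big((t-1)N(p)\big),$$
is bi-Lipschitz, with inverse $q\mapsto\exp_q((1-t)N(q))$. Moreover $N\circ P_t=g_{t-1}\circ N|_{\Gamma_1}$, where $g$ is the geodesic flow on $TM$.

The flow is smooth and $N|_{\Gamma_1}$ is a fixed Lipschitz map with compact image. Hence $N\circ P_t$ and its base point map $P_t$ are Lipschitz uniformly in $t\in(0,1)$. So is $X\circ P_t$, because $X$ is Lipschitz on the compact set $\{d_\Omega\le1\}\setminus\operatorname{int}\Omega$, which is disjoint from $D$.

Thus the maps $W_t(s,p)=V(s,P_t(p))$ are uniformly Lipschitz, and they take values in a fixed compact subset of $TM\setminus0$. Changing variables and using (2) gives
$$\left|\int_BV^*\Psi_{R-R_k}\right|\le\int_{[0,1]\times\Gamma_1}\big|W_t^*\Psi_{R-R_k}\big|\le C\max_{\Gamma_t}|R-R_k|,$$
with $C$ independent of $t$. The right side tends to zero as $t\to0$, because $R-R_k$ is continuous and vanishes on $\Gamma$.

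Letting $t\to0$ in (3), through the values allowed above, gives $\mathcal G(\Gamma)\ge\mathcal G(\gamma)$. $\blacksquare$

## 4. Remarks

**1. The definition of $\mathcal G$.** Let $\gamma$ be any convex hypersurface. Stokes' theorem and (4), applied between two of its parallel hypersurfaces, show that the nonnegative function $t\mapsto\mathcal G(\gamma_t)$ is nondecreasing. So its limit at $0$ exists. If $\gamma$ is $C^{1,1}$ with outward normal $\nu$, then $g_t\circ\nu$ parametrizes the normal field of $\gamma_t$. By (1),
$$\mathcal G(\gamma_t)=\int_\gamma\nu^*g_t^*\Phi\longrightarrow\int_\gamma\nu^*\Phi\qquad(t\to0),$$
so the two definitions of $\mathcal G(\gamma)$ agree.

**2. A check of the signs.** In hyperbolic $3$-space the third integral in (3) vanishes. The integrand (4) is $\operatorname{div}X$, whose integral is $\int_{\Gamma_t}\langle X,N\rangle-\operatorname{area}(\gamma_t)$. The integrand (5) is
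$$\frac{(1-s)b^2}{|V|^3}=\frac{\partial}{\partial s}\frac{\langle V,N\rangle}{|V|},$$
whose integral is $\int_{\Gamma_t}(1-\langle X,N\rangle)$. The sum is $\operatorname{area}(\Gamma_t)-\operatorname{area}(\gamma_t)$, in agreement with the Gauss–Bonnet formula $\mathcal G=4\pi+\operatorname{area}$.

## References

[Bo] A. Borbély, *On the total curvature of convex hypersurfaces in hyperbolic spaces*, Proc. Amer. Math. Soc. **130** (2002), 849–854.

[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[Ch] S.-S. Chern, *On the curvatura integra in a Riemannian manifold*, Ann. of Math. **46** (1945), 674–684.

[De] B. V. Dekster, *Monotonicity of integral Gauss curvature*, J. Differential Geom. **16** (1981), 281–291.

[Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[G1] M. Ghomi, *Comparison formulas for total mean curvatures of Riemannian hypersurfaces*, arXiv:2304.00660.

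[G2] M. Ghomi, *Continuity of total curvatures of Riemannian hypersurfaces*, arXiv:2511.15955.

[GSp] M. Ghomi and J. Spruck, *Total curvature and the isoperimetric inequality in Cartan–Hadamard manifolds*, J. Geom. Anal. **32** (2022), Paper No. 50.

[GSt] M. Ghomi and J. I. Stavroulakis, *Total curvature of convex hypersurfaces in Cartan–Hadamard manifolds*, arXiv:2601.13280.

[Zä] M. Zähle, *Integral and current representation of Federer's curvature measures*, Arch. Math. **46** (1986), 557–567.
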